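\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}

\begin{document}

\title[One-forms and the Hao--Schreieder conjecture]{Nowhere vanishing holomorphic one-forms on fibrations and the Hao--Schreieder conjecture}
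\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao proved that a minimal smooth projective variety of Kodaira codimension one has a holomorphic 1-form without zeros exactly when it maps smoothly onto an elliptic curve. We extend this to smooth total spaces of flat families over such a variety whose fibres have isolated hypersurface singularities. In Kodaira codimension two the statement fails, even birationally. We construct a fourfold, fibred in sextic del Pezzo surfaces over an abelian surface, which has a 1-form without zeros but is not stably birational to any variety with a smooth morphism to a positive-dimensional abelian variety. Consequently the conjecture of Hao and Schreieder on 1-forms without zeros, known in dimension at most three, is false in every dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Popa and Schnell \cite{PS14}, a smooth projective variety of general type carries no holomorphic 1-form without zeros. Smooth morphisms to abelian varieties produce such forms, and one asks how far they account for all of them. Hao \cite{Hao24} showed that a minimal smooth projective variety $Y$ with $\kappa(Y)=\dim Y-1$ has a 1-form without zeros if and only if it has a smooth morphism to an elliptic curve. Chen, Church and Hao \cite{CCH23} treated $g$ pointwise independent forms in Kodaira codimension $g$. Church \cite{Chu24} and Hao, Wang and Zhang \cite{HWZ24} replaced the hypothesis on the Kodaira dimension by the existence of a good minimal model, and Pietig \cite{Pie25,Pie26} obtained K\"ahler versions. None of these structure theorems applies to a uniruled variety, and that is the case we address. We work over $\C$.

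Our first result extends Hao's theorem, which is the case $\pi=\mathrm{id}$, to fibrations.

\begin{theorem}\label{thm:A}
Let $Y$ be a minimal smooth projective variety with $\kappa(Y)=\dim Y-1$. Let $\pi\colon X\to Y$ be a flat morphism from a smooth projective variety, whose fibres have at worst isolated hypersurface singularities. The following are equivalent.
\begin{enumerate}
\item There is $\omega\in H^0(Y,\Omega^1_Y)$ such that $\pi^*\omega$ has no zero.
\item There is a morphism $\varphi\colon Y\to E_0$ to an elliptic curve such that $\varphi\circ\pi$ is smooth.
\end{enumerate}
In particular, if the general fibre of $\pi$ is rationally connected, then $X$ has a holomorphic 1-form without zeros if and only if it has a smooth morphism to an elliptic curve.
\end{theorem}

Our main result shows that over a base of Kodaira codimension two the conclusion fails, and that no birational modification restores it.

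\begin{theorem}\label{thm:B}
Let $E_2,E_3$ be non-isogenous elliptic curves. There are a smooth projective fourfold $X$ and a flat morphism $\pi\colon X\to S=E_2\times E_3$ with the following properties.
\begin{enumerate}
\item The general fibre of $\pi$ is a del Pezzo surface of degree six, and all fibres have at worst $A_1$ and $A_2$ singularities.
\item If $\omega_\ell$ is a nonzero holomorphic 1-form on $E_\ell$ for $\ell=2,3$, then $\pi^*(\omega_2+\omega_3)$ has no zero.
\item Let $W$ be a smooth projective variety with $H^0(W,\Omega^1_W)=0$, for instance a point or a projective space. No smooth projective variety birational to $X\times W$ has a smooth morphism to an abelian variety of positive dimension.
\end{enumerate}
\end{theorem}

The fourfold maps to an elliptic curve in two ways. Both maps have critical points, but the two critical loci are disjoint. The model for this is the example of Schreieder and Yang \cite{SY22}, a blow-up of a product of two elliptic curves and $\PP^1$ along two disjoint curves. There the singular fibres disappear after blowing down. Here they are forced on every birational model by two Brauer classes, of orders three and two.

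To set up the construction we use the description of sextic del Pezzo surfaces by a quadratic algebra, a cubic algebra and two Brauer classes. This is due to Blunk \cite{Blu10}, and was developed in families by Addington, Hassett, Tschinkel and V\'arilly-Alvarado \cite{AHTV16}, Kuznetsov \cite{Kuz17}, and Kresch and Tschinkel \cite{KT19}. We give direct equations for the family we need. Theorem \ref{thm:A} rests on Hao's theorem and on a variant of the Popa--Schnell theorem.

The general form of these results, with no hypothesis on minimality or on the Kodaira dimension, is the following conjecture.

\begin{conjecture}[{Hao--Schreieder \cite[Conjecture 1.7]{HS21}}]\label{conj}
A smooth projective variety with a holomorphic 1-form without zeros is birational to a smooth projective variety that has a smooth morphism to an abelian variety of positive dimension.
\end{conjecture}

It holds in dimension at most three \cite{HS21} and for varieties with a good minimal model \cite{Chu24,HWZ24}. For uniruled varieties there are partial results in \cite{Chu24}, and fourfolds without a map to an elliptic curve are classified in \cite{Chu25}. We determine the dimensions in which the conjecture holds, and show that additional independent forms do not rescue it.

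\begin{theorem}\label{thm:C}
Let $g\geq1$ and $n\geq 4g$. There is a smooth projective variety of dimension $n$ with $g$ pointwise linearly independent holomorphic 1-forms, none of whose smooth projective birational models has a smooth morphism to an abelian variety of positive dimension. In particular, Conjecture \ref{conj} holds in dimension $n$ if and only if $n\leq3$.
\end{theorem}

Our Brauer classes vanish on a finite \'etale cover. We therefore leave open the weaker version of the conjecture in which one may first pass to such a cover.

\section{Preliminaries and Technical Tools}

\subsection{Minimal varieties of Kodaira codimension one}
We use Hao's result in the following form.

\begin{theorem}[{\cite[Theorem 1.2]{Hao24}}]\label{thm:hao}
Let $Y$ be a minimal smooth projective variety with $\kappa(Y)=\dim Y-1$ that has a holomorphic 1-form without zeros. Then there are elliptic curves $E$ and $E_0$, a smooth morphism $\varphi\colon Y\to E_0$, and a finite \'etale cover $Z\times E\to Y$ with $Z$ smooth of general type, such that each induced map $\{z\}\times E\to E_0$ is an isogeny.
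\end{theorem}

\subsection{A variant of the Popa--Schnell theorem}
For $\cN=\Omega^1_W$ the next statement is the theorem of \cite{PS14}. We adapt their argument, in the spirit of Villadsen's simplification \cite{Vil21}.

\begin{proposition}\label{prop:PS}
Let $f\colon W\to A$ be a morphism from a smooth projective variety of dimension $d$ to an abelian variety. Suppose that $f^*\Omega^1_A\to\Omega^1_W$ factors through a vector bundle $\cN$ of rank $d$, that $\cN\to\Omega^1_W$ is generically an isomorphism, and that $\det\cN$ is big. Then every $\omega\in H^0(A,\Omega^1_A)$ has a zero as a section of $\cN$.
\end{proposition}

\begin{proof}
We may assume $d\geq1$. Let $L$ be the square of an ample line bundle on $A$, so that $L\otimes\alpha$ is globally generated for all $\alpha\in\Pic^0(A)$. For large $k$ the class $\det\cN-k^{-2}f^*L$ is big. Replace $W$ by a component of its base change along multiplication by $k$ on $A$. Then $B=\det\cN\otimes f^*L^{-1}$ is big. Taking a root of a section of a power of $B$ and resolving, we obtain a generically finite surjection $\rho\colon W'\to W$, with $W'$ smooth projective, and a nonzero section $s$ of $\rho^*B$. For each $\alpha$, multiplication by $s$ gives a morphism of complexes on $W'$ (we omit pullbacks from $A$)
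\[
\bigl(\rho^*(\textstyle\bigwedge^\bullet\cN\otimes B^{-1})\otimes\alpha,\ \omega\wedge\bigr)\longrightarrow\bigl(\Omega^\bullet_{W'}\otimes\alpha,\ \omega\wedge\bigr).
\]
The last term on the left is the pullback of $L\otimes\alpha$. A nonzero section of it maps to a nonzero $\sigma\in H^0(W',\Omega^d_{W'}\otimes\alpha)$.

Suppose that $\omega$ has no zero in $\cN$. Then the left complex is exact, so $\sigma$ has zero class in the hypercohomology of the right complex. The spectral sequence of that complex, with $E_1^{p,q}=H^q(W',\Omega^p_{W'}\otimes\alpha)$, degenerates at $E_2$ \cite[\S3]{GL87}. Hence $\sigma$ lies in the image of
\[
\omega\wedge\colon H^0(W',\Omega^{d-1}_{W'}\otimes\alpha)\longrightarrow H^0(W',\Omega^d_{W'}\otimes\alpha).
\]
By Hodge symmetry this map is conjugate to cup product with $\bar\omega\in H^1(A,\cO_A)$ from $H^{d-1}(W',\alpha^{-1})$ to $H^d(W',\alpha^{-1})$. That cup product is the obstruction to deforming a class along the tangent vector $\bar\omega$ of $\Pic^0(A)$ \cite[\S1]{GL87}. It vanishes for general $\alpha$, where cohomology commutes with base change. This contradicts $\sigma\neq0$.
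\end{proof}

\subsection{Brauer groups}
We recall standard facts, for which see \cite{CTS21}. The Brauer group of a smooth variety injects into that of its function field. For a smooth complex projective variety $V$ and a fixed choice of roots of unity, the Kummer sequence gives
\begin{equation}\label{eq:kummer}
0\to\NS(V)/n\to H^2(V,\Z/n)\to\Br(V)[n]\to0 .
\end{equation}
Now let $V$ be smooth, projective and geometrically integral over a field $K$ of characteristic zero. For each finite extension $K'$ of $K$ there is an exact sequence
\begin{equation}\label{eq:HS}
\Pic(V_{K'})\to\Pic(V_{\bar K})^{\Gal(\bar K/K')}\xrightarrow{\ \partial\ }\Br(K')\to\Br(K'(V)).
\end{equation}
The map $\partial$ commutes with restriction and corestriction, since it is the double connecting map of $1\to\bar K^*\to\bar K(V)^*\to\Div(V_{\bar K})\to\Pic(V_{\bar K})\to0$.

\subsection{Curves of genus two}
The following is the gluing construction of Frey and Kani \cite{FK91}.

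\begin{lemma}\label{lem:curves}
Let $E,F$ be non-isogenous elliptic curves and $\ell$ a prime. There is a smooth curve $C$ of genus two, with Jacobian isogenous to $E\times F$, and there are maps $p\colon C\to E$ and $q\colon C\to F$ of degree $\ell$, such that $p^*$ and $q^*$ are injective on $H^1(-,\Z/n)$ for every $n$ and
\[
p^*H^1(E,\Z/\ell)=q^*H^1(F,\Z/\ell).
\]
\end{lemma}

\begin{proof}
Let $J$ be the quotient of $E\times F$ by the graph of an isomorphism $E[\ell]\to F[\ell]$ that inverts the Weil pairing. The $\ell$-th multiple of the product polarization descends to a principal polarization of $J$. The curves $E$ and $F$ embed in $J$, have degree $\ell$, and meet in $E[\ell]=F[\ell]$. They are the only elliptic subgroups of $J$, so $J$ is not a product. By Weil's theorem $J$ is therefore the Jacobian of a smooth curve $C\subset J$ representing the polarization. Let $p$ and $q$ be the projections of $C$ to $J/F\simeq E$ and $J/E\simeq F$. In $H^1(C,\Z/n)=\Hom(J[n],\Z/n)$, the maps $p^*$ and $q^*$ are the inclusions of the annihilators of $F[n]$ and $E[n]$. These agree for $n=\ell$.
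\end{proof}

\subsection{Families of sextic del Pezzo surfaces}\label{sec:dP}
Let $S$ be a smooth variety with function field $K$. For $\ell=2,3$ let $Z_\ell\to S$ be finite, flat and generically \'etale of degree $\ell$, and put $Z_6=Z_2\times_SZ_3$. Let $\cA_2,\cA_3,\cA_6$ be the corresponding $\cO_S$-algebras, and assume that $\cA_3$ is locally generated by one element. Define \'etale sheaves $\cK$ and $\cT$ on $S$ by the exact sequences
\begin{equation}\label{eq:T}
1\to\Gm\xrightarrow{a\mapsto(a,a^{-1})}\cA_2^*\times\cA_3^*\to\cK\to1,\qquad 1\to\cK\to\cA_6^*\to\cT\to1 .
\end{equation}
Thus $\cT=\cA_6^*/\cA_2^*\cA_3^*$, and $\cT_K$ is a torus of dimension two. Below, $\PP(\cH)$ denotes the bundle of lines in $\cH$.

\begin{proposition}\label{prop:model}
There are a vector bundle $\cH$ on $S$ with a linear action of $\cT$, and a $\cT$-invariant closed subscheme $X_0\subset\PP(\cH)$, with the following properties.
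\begin{enumerate}
\item The geometric generic fibre of $X_0\to S$ is a smooth del Pezzo surface of degree six. The generic fibre contains $\cT_K$ as a dense open orbit.
\item Near each point, $X_0$ is either smooth over $S$, or isomorphic over $S$ to an open subset of a hypersurface
\[
\{uv=f(t)\}\subset U\times\mathbb A^3 .
\]
Here $U\subset S$ is open, $f\in\cO(U)[t]$, and $\{f=0\}\subset U\times\mathbb A^1$ is isomorphic over $S$ to an open subscheme of $Z_2$ or $Z_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: equations.} Locally write $\cA_2=\cO_S\oplus\cO_S\epsilon$ with $\epsilon^2=\delta\in\cO_S$. A bar denotes the involution $\epsilon\mapsto-\epsilon$ of $\cA_2$ and $\cA_6$. The subalgebra
\[
\Lambda=\cA_2+\epsilon\cA_6\subset\cA_6
\]
does not depend on the choice of $\epsilon$. If $1,e_1,e_2$ is a basis of $\cA_3$, then $b_0=1$, $b_1=\epsilon e_1$, $b_2=\epsilon e_2$ is an $\cA_2$-basis of $\Lambda$. Let $\cH\subset\Lambda\otimes_{\cA_2}\Lambda$ be the fixed part of $x\otimes y\mapsto\bar y\otimes\bar x$. Its sections are the sums $h=\sum h_{ij}\,b_i\otimes\bar b_j$ with
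\[
h_{ij}=s_{ij}+\epsilon r_{ij},\qquad s_{ij}=s_{ji},\quad r_{ij}=-r_{ji}\qquad(0\leq i,j\leq2).
\]
Multiplication defines a map $\mu\colon\cH\to\cA_3$, given by
\[
\mu(h)=s_{00}+\delta\Bigl(2\sum_{i\geq1}r_{i0}e_i-\sum_{i,j\geq1}s_{ij}e_ie_j\Bigr).
\]
We define $X_0$ by the vanishing of both components of all $2\times2$ minors of $(h_{ij})$, together with the vanishing of the linear map $\delta^{-1}(\mu\bmod\cO_S)\colon\cH\to\cA_3/\cO_S$.

For a section $y$ of $\cA_6^*$, put $x=y/\bar y$. Both $x$ and $x^{-1}=\bar x$ lie in $1+\epsilon\cA_6\subset\Lambda$. Let $y$ act on $\cH$ by multiplication with $x\otimes\bar x$. This preserves the ideal of minors, and it preserves $\mu$ because $x\bar x=1$. The subgroups $\cA_2^*$ and $\cA_3^*$ act trivially. So $\cT$ acts on $\cH$ and preserves $X_0$.

\emph{Step 2: the generic fibre.} Over $\bar K$ we have $\Lambda=\cA_6=A\times A$ and $\cH=A\otimes A$, where $A=\bar K^3$. The fibre of $X_0$ is
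\[
\{([x],[x'])\in\PP^2\times\PP^2:\ x_1x_1'=x_2x_2'=x_3x_3'\},
\]
which is the sextic del Pezzo surface. An element $g\in\cT(\bar K)=A^*/\bar K^*$ acts by $(x,x')\mapsto(gx,g^{-1}x')$. The orbit of the $K$-point $1\otimes1$ is free and open, which proves (1).

\emph{Step 3: local charts.} Any basis of $\cA_3/\cO_S$ lifts to elements $e_1,e_2$ with $e_1e_2\in\cO_S$. Modulo $\cO_S$ write
\[
e_1^2\equiv c_1e_1-c_0e_2,\qquad e_2^2\equiv c_3e_1-c_2e_2,
\]
and put $\Phi(x,y)=c_0x^3+c_1x^2y+c_2xy^2+c_3y^3$. For $e=xe_1+ye_2$ we have $e\wedge e^2=-\Phi(x,y)\,e_1\wedge e_2$ in $\bigwedge^2(\cA_3/\cO_S)$. Hence the subscheme $\{\Phi=0\}\subset\PP(\cA_3/\cO_S)$ does not depend on the basis. It is isomorphic to $Z_3$: if $\cA_3=\cO_S[\theta]/(\theta^3+a\theta+b)$, the basis $\theta,\theta^2+a$ gives $\Phi=-(x^3+axy^2+by^3)$. The linear equations of $X_0$ now read
\begin{equation}\label{eq:lin}
2r_{10}=c_1s_{11}+c_3s_{22},\qquad 2r_{20}=-c_0s_{11}-c_2s_{22}.
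\end{equation}
Fix a point of $X_0$. There are three cases.

(a) \emph{The block $(s_{ij})_{i,j\geq1}$ is nonzero at the point.} After a change of basis of $\cA_3/\cO_S$ we may work in the chart $s_{11}=1$. There the minors say that $h_{ij}=h_{i1}h_{1j}$, and they leave $h_{01}=z+\epsilon w$ and $h_{21}=t+\epsilon u$ free. We have
\[
r_{10}=-w,\qquad r_{20}=uz-tw,\qquad s_{22}=t^2-\delta u^2 .
\]
The first equation of \eqref{eq:lin} determines $w$. The second becomes
\[
uv=\Phi(1,t),\qquad\text{where } v=\delta u(c_2+c_3t)-2z .
\]
Since $v$ can replace $z$ as a coordinate, this is a chart as in (2), attached to $Z_3$.

(b) \emph{The coordinate $r_{12}$ is nonzero at the point.} Work in the chart $r_{12}=1$. Add multiples of rows and columns $1,2$ to row and column $0$, with coefficients $\pm r_{10},\pm r_{20}$, so that the new matrix has $r_{10}=r_{20}=0$. The lower right block is unchanged. The $\epsilon$-components of the minors of the new matrix say that its row and column $0$ vanish, and the only remaining equation is the determinant of the block. So the minors determine $s_{00},s_{01},s_{02}$, leave $r_{10},r_{20}$ free, and impose
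\[
s_{11}s_{22}=s_{12}^2-\delta .
\]
The equations \eqref{eq:lin} then determine $r_{10}$ and $r_{20}$. This is a chart as in (2), attached to $Z_2=\{t^2=\delta\}$.

(c) \emph{Neither (a) nor (b) holds.} By \eqref{eq:lin} we have $r_{10}=r_{20}=0$ at the point, and the minors $h_{00}h_{ii}-h_{i0}h_{0i}$ give $s_{10}=s_{20}=0$. So the point is $[1\otimes1]$. In the chart $s_{00}=1$ the minors leave $h_{10}$ and $h_{20}$ free, and the right-hand sides of \eqref{eq:lin} are quadratic forms in their components. Hence $X_0$ is smooth over $S$ at this point.
\end{proof}

\section{Proof of Main Theorems}

We begin with fibrations over a base of Kodaira codimension one.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Clearly (2) implies (1). The last assertion follows from the equivalence, because every 1-form on $X$ comes from $Y$ when the general fibre is rationally connected.

Assume (1). Then $\omega$ has no zero on $Y$, so Theorem \ref{thm:hao} applies. Smoothness of $\varphi\circ\pi$ can be checked after an \'etale base change, so we may assume $Y=Z\times E$. Let $\nu$ be a nonzero vector field on $Y$ coming from $E$. Put $m=\dim Y$, and consider
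\[
\Sigma=\{(x,[\xi])\in\PP(\pi^*\Omega^1_Y):\ \xi\circ d\pi_x=0\}.
\]
It suffices to show that $\xi(\nu)=0$ at every point of $\Sigma$. Indeed, the pullback to $Y$ of a nonzero 1-form on $E_0$ pairs with $\nu$ to a nonzero constant, so it will then have no zero on $X$.

The set $\Sigma$ is cut out by $\dim X$ equations, so each of its components has dimension at least $m-1$. The hypothesis on the fibres says that $d\pi$ has corank at most one and that the critical locus is finite over $Y$. Thus $\Sigma\to Y$ is finite, and it is not surjective by generic smoothness. Hence each component of $\Sigma$ has dimension $m-1$ and maps onto a prime divisor $\Delta\subset Y$. Let $W$ be a resolution of such a component, with induced map $h\colon W\to Y$. The tautological subbundle $\cO_W(-1)\subset h^*\Omega^1_Y$ maps to zero in $\Omega^1_W$, since $h$ factors through $X$. In particular, it is the conormal line of $\Delta$ at a general point.

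If $\Delta$ does not dominate $Z$, then it is pulled back from $Z$ and $\nu$ is tangent to it. So $\xi(\nu)=0$ on the whole component.

Suppose that $\Delta$ dominates $Z$, and put $\cN=h^*\Omega^1_Y/\cO_W(-1)$. The map $\cN\to\Omega^1_W$ is generically an isomorphism, and
\[
\det\cN=h^*K_Y\otimes\cO_W(1).
\]
The bundle $h^*K_Y$ is big, being the pullback of $K_Z$ under the generically finite surjection $W\to Z$. The divisor $\Delta$ is not invariant under $E$, so $\nu$ is not tangent to it and defines a nonzero section of $\cO_W(1)$. Hence $\det\cN$ is big. By Proposition \ref{prop:PS}, applied to $W\to\Alb(Y)$, the form $\omega$ vanishes in $\cN$ at some point of $W$. If $(x,[\xi])$ is the image of that point in $\Sigma$, then $\omega(\pi(x))\in\C\xi$. So $\pi^*\omega$ vanishes at $x$, a contradiction.
\end{proof}

We turn to the fourfold. Let $S=E_2\times E_3$ and $K=\C(S)$, and choose an elliptic curve $F$ isogenous to neither factor. For $\ell=2,3$, Lemma \ref{lem:curves} gives a curve $C_\ell$ of genus two with maps $p_\ell\colon C_\ell\to E_\ell$ and $q_\ell\colon C_\ell\to F$ of degree $\ell$. Both $p_2$ and $p_3$ are ramified. We apply \S\ref{sec:dP} to the covers
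\[
Z_2=C_2\times E_3,\qquad Z_3=E_2\times C_3,\qquad Z_6=C_2\times C_3
\]
of $S$. The algebra $\cA_3$ is locally generated by one element, because $p_3$ is a map of smooth curves. Write $K_\ell=\C(Z_\ell)$.

\begin{lemma}\label{lem:brauer}
There are classes $\beta_2\in\Br(Z_2)$ of order $3$ and $\beta_3\in\Br(Z_3)$ of order $2$, each of which has zero pullback to $Z_6$ and zero corestriction to $S$.
\end{lemma}

\begin{proof}
Let $\eta\in H^1(F,\Z)\otimes H^1(F,\Z)$ be the middle K\"unneth component of the diagonal of $F$. It is an algebraic class and is nonzero modulo every prime. By Lemma \ref{lem:curves} there is an isomorphism $\iota\colon H^1(F,\Z/3)\to H^1(E_3,\Z/3)$ with $p_3^*\iota=q_3^*$. The class
\[
(q_2^*\otimes\iota)(\eta)\in H^1(C_2,\Z/3)\otimes H^1(E_3,\Z/3)\subset H^2(Z_2,\Z/3)
\]
is nonzero, because $q_2^*$ is injective. Let $\beta_2$ be its image in $\Br(Z_2)$ under \eqref{eq:kummer}.

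The Jacobian of $C_2$ has no nonzero homomorphism to $E_3$, so $\NS(Z_2)$ is generated by the two fibre classes. Hence $\beta_2\neq0$. The pullback of $(q_2^*\otimes\iota)(\eta)$ to $Z_6$ is the reduction of the algebraic class $(q_2\times q_3)^*\eta$, so $\beta_2$ vanishes on $Z_6$. Finally, $p_{2*}q_2^*\colon H^1(F,\Z)\to H^1(E_2,\Z)$ is a morphism of Hodge structures, hence zero. So $\beta_2$ has zero corestriction. Exchanging the indices $2$ and $3$ gives $\beta_3$.
\end{proof}

Finite pushforward is exact in the \'etale topology, so $H^2(S,\cA_\ell^*)=\Br(Z_\ell)$ for $\ell=2,3,6$. The image of $(\beta_2,\beta_3)$ in $H^2(S,\cK)$ vanishes in $\Br(Z_6)$. By \eqref{eq:T} it is the boundary of a class $\tau\in H^1(S,\cT)$. Twist the pair $X_0\subset\PP(\cH)$ of Proposition \ref{prop:model} by $\tau$. \'Etale descent gives a vector bundle $\cH^\tau$ and a closed subscheme
\[
X\subset\PP(\cH^\tau),\qquad \pi\colon X\to S,
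\]
which is isomorphic to $X_0$ \'etale locally on $S$.

\begin{lemma}\label{lem:X}
The scheme $X$ is a smooth projective fourfold, $\pi$ is flat, and assertions (1) and (2) of Theorem \ref{thm:B} hold. Moreover, $\beta_\ell$ vanishes in $\Br(K_\ell(X_K))$ for $\ell=2,3$.
\end{lemma}

\begin{proof}
Consider a chart $uv=f(t)$ from Proposition \ref{prop:model}. Over each point of $U$ the polynomial $f$ is nonzero, with roots of multiplicity at most three. So $\pi$ is flat and its fibres have at worst $A_1$ and $A_2$ singularities. A singular point of the chart would satisfy $u=v=0$ and $f=df=0$, which is impossible because $Z_2$ and $Z_3$ are smooth. Hence $X$ is smooth. It is irreducible because $\pi$ is flat with geometrically integral generic fibre. This proves (1).

The form $\omega=\omega_2+\omega_3$ has no zero on $S$, hence none where $\pi$ is smooth. Suppose that it vanishes at a point of a chart $uv=f(t)$. At that point $\omega=c\,d(uv-f)$ on $U\times\mathbb A^3$, for some $c\neq0$. This forces $u=v=0$, so $f=0$ and $\omega=-c\,df$ there. Thus the pullback of $\omega$ to $Z_2$ or $Z_3$ has a zero. But that pullback is nonzero along the factor $E_3$ of $Z_2$, and along the factor $E_2$ of $Z_3$. This proves (2).

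Let $M=\C(X)$. The generic fibre $X_K$ contains the $\cT_K$-torsor $\tau_K$ as a dense open subset, so $\tau_M$ is trivial. By \eqref{eq:T} there is $\gamma\in\Br(M)$ that restricts to $\beta_2$ over $M\otimes_KK_2$ and to $-\beta_3$ over $M\otimes_KK_3$. Corestriction and Lemma \ref{lem:brauer} give $2\gamma=0$ and $3\gamma=0$. Hence $\gamma=0$, and the last assertion follows.
\end{proof}

The next proposition is the birational obstruction. Its proof shows that the ramification of $Z_\ell\to S$ is visible in the N\'eron--Severi group of the geometric generic fibre of every model.

\begin{proposition}\label{prop:obstruction}
Let $W$ be any smooth projective variety, and let $X'$ be a smooth projective variety birational to $X\times W$. Then neither of the induced morphisms $X'\to E_2$ and $X'\to E_3$ is smooth.
\end{proposition}

\begin{proof}
The rational map $X'\dashrightarrow S$ is a morphism because $S$ is an abelian variety. Its generic fibre $V$ is smooth and projective over $K$, and it is $K$-birational to $X_K\times W_K$.

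Suppose that $X'\to E_\ell$ is smooth. Let $c\in E_\ell$ be a branch point of $p_\ell$, and let $D\subset S$ be the fibre over $c$. The fibre $X'_c$ is smooth, so $X'_c\to D$ is smooth over a dense open subset of $D$. Therefore $X'\to S$ is smooth over the generic point of $D$. By smooth proper base change, every inertia group at $D$ acts trivially on $H^2(V_{\bar K},\widehat\Z(1))$, hence on its subgroup $\NS(V_{\bar K})$.

Put $G=\Gal(\bar K/K)$ and $G_\ell=\Gal(\bar K/K_\ell)$. Since $K_\ell/K$ is ramified at $D$, some inertia group at $D$ is not contained in $G_\ell$. The two groups generate $G$, because $G_\ell$ has prime index. Thus
\begin{equation}\label{eq:NS}
\NS(V_{\bar K})^{G_\ell}=\NS(V_{\bar K})^{G}.
\end{equation}

By Lemma \ref{lem:X}, $\beta_\ell$ vanishes over $K_\ell(V)$. By \eqref{eq:HS} we have $\beta_\ell=\partial\lambda$ for some $\lambda\in\Pic(V_{\bar K})^{G_\ell}$. Set
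\[
\lambda'=\ell\lambda-\sum_{\sigma\in G/G_\ell}\sigma\lambda .
\]
The order of $\beta_\ell$ is prime to $\ell$ and its corestriction is zero, so
\[
\partial\lambda'=\ell\beta_\ell-\res\cores\beta_\ell=\ell\beta_\ell\neq0\quad\text{in }\Br(K_\ell).
\]
On the other hand, \eqref{eq:NS} shows that $\lambda'$ lies in $\Pic^0(V_{\bar K})^{G_\ell}$. Since $X_{\bar K}$ is rational, the morphism $V\to\Alb(W)_K$ induces an isomorphism on Picard varieties. So $\lambda'$ is a $K_\ell$-point of the dual of $\Alb(W)$. Pulling back the Poincar\'e bundle, we see that $\lambda'$ is the class of a line bundle on $V_{K_\ell}$. Hence $\partial\lambda'=0$ by \eqref{eq:HS}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:X} only (3) remains. Let $X'$ be smooth, projective and birational to $X\times W$. The general fibre of $\pi$ is rational and $W$ has no 1-forms, so $\Alb(X')=S$.

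Suppose that $X'\to A$ is a smooth morphism to an abelian variety of positive dimension. Up to translation it factors through a surjective homomorphism $S\to A$. So $A$ has an elliptic quotient $E'$, and $X'\to E'$ is smooth. As $E_2$ and $E_3$ are not isogenous, $S\to E'$ is the projection to one factor $E_\ell$ followed by an isogeny. Then $X'\to E_\ell$ is smooth, contradicting Proposition \ref{prop:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose $2g$ pairwise non-isogenous elliptic curves and group them in pairs. Let $X_1,\dots,X_g$ be the fourfolds constructed above from these pairs, and consider
\[
X_1\times\dots\times X_g\times\PP^{n-4g}.
\]
The forms without zeros on the factors $X_i$ pull back to $g$ pointwise independent forms. The Albanese variety is the product of the $2g$ curves. As in the preceding proof, if a smooth projective birational model had a smooth morphism to an abelian variety of positive dimension, then its projection to one of these curves would be smooth. That curve belongs to some $X_i$. Proposition \ref{prop:obstruction}, with $W$ the product of the remaining factors, rules this out.

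The case $g=1$ disproves Conjecture \ref{conj} for all $n\geq4$. It holds for $n\leq3$ by \cite{HS21}.
\end{proof}

\end{document}
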